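\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Squaring the equilateral triangle takes four pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an equilateral triangle cannot be cut into three pieces that reassemble into a square, even if the cuts are arbitrary curves and the pieces may be turned over. Thus the four-piece solution of Dudeney's puzzle of 1902 is optimal. This answers two questions of Demaine, Kamata and Uehara, who treated polygonal pieces that are not turned over.
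\end{abstract}

\section*{Introduction}

\paragraph{Prelude.}
Cut an equilateral triangle along an altitude and turn one half over. The two halves now fit together into a rectangle. Obtaining a square is harder. In 1902 Dudeney asked for a way to do it with as few pieces as possible, and published a solution with four. The problem became known as the haberdasher's puzzle~\cite{Dudeney}. Sloane and Theobald~\cite{ST} counted the impossibility of a three-piece solution among the oldest unsolved problems in geometry.

\paragraph{Dissections.}
A \emph{piece} is a closed topological disc in the plane. Its boundary need not be smooth or even rectifiable. Pieces \emph{tile} a polygon if their interiors are disjoint and their union is the polygon. A \emph{$k$-piece dissection} of $P$ into $Q$ consists of pieces $A_1,\dots,A_k$ that tile $P$, and isometries $g_1,\dots,g_k$ such that $g_1A_1,\dots,g_kA_k$ tile~$Q$. The isometries may reverse orientation.

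Lower bounds on $k$ are difficult because few pieces can have complicated boundaries; see~\cite{Bosboom,DKU} for the algorithmic side of this difficulty. Demaine, Kamata and Uehara~\cite{DKU} proved that Dudeney's solution is optimal if the pieces are polygons and the isometries preserve orientation. They pointed out that the original puzzle need not forbid turning pieces over, and they left two questions open: does turning over help, and do curved pieces help?

\paragraph{Our result.}
Neither helps, even in combination with the other.

\begin{theorem}\label{thm:main}
Every dissection of an equilateral triangle into a square has at least four pieces.
\end{theorem}

We follow the approach that Bukh and Jeffs~\cite{BJ} introduced for planar convex codes. They fix a set of representative points, make the sets polygonal by replacing all of them at once with cones inside a small disc, and then bound the complexity of the result. In a dissection, a change at one point forces changes along a whole orbit of points, and orbits can be infinite. So in Step~1 we take entire orbits as representatives, and in Step~2 we form cones along the finite ones. This supplies angles, with which we show in Step~3 that the graph of representatives is finite and has at most one cycle. In Step~4 we replace the pieces by the polygons through their representatives and apply an algebraic invariant. That finishes the proof if no piece is turned over. Step~5 treats the remaining case.

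We do not use the theorem of~\cite{DKU}, but we use several of its ideas. Our graph and our bands extend its vertex and edge matching diagrams to curved pieces, and the balancing of angles and lengths along these diagrams also comes from there. The invariant in Step~4 is of the kind used by Dehn~\cite{Dehn} and Laczkovich~\cite{Lacz}.

\paragraph{Sharpness.}
Dudeney's solution attains the bound. The example in the prelude shows that the proof has to distinguish the square from other rectangles, and it does so through the arithmetic of the side length.

\section*{Step 1: The graph of representatives}

Let $T$ be an equilateral triangle of side $2$, and let $S$ be a square of the same area, lying in a separate plane. Its side $\sigma=3^{1/4}$ is irrational and satisfies $1<\sigma<4/3$. We call the vertices of these polygons \emph{$T$-corners} and \emph{$S$-corners}.

Suppose for contradiction that $T$ can be dissected into $S$ with at most three pieces. The diagonal of $S$ is shorter than $2$, so no piece contains two $T$-corners. Hence there are exactly three pieces, each contains one $T$-corner, and each $T$-corner lies in only one piece.

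\paragraph{Junctions.}
Let $G_T=\bigcup_i\partial A_i$ and $G_S=\bigcup_i\partial(g_iA_i)$. The \emph{degree} of a point of $G_T$ or $G_S$ is the number of pieces containing it. Points of $\partial T$ and $\partial S$ are \emph{outer}. An outer point of degree at least $2$ is an \emph{outer junction}, and a point of degree $3$ is a \emph{triple point}. A point may be both. A \emph{junction} is a point of either kind.

\begin{lemma}\label{lem:junctions}
Each of $G_T$ and $G_S$ is a connected plane graph whose vertices are the junctions. In each of them, the number of outer junctions plus the number of triple points is~$4$. Every side of $T$ has a junction in its relative interior. There is at most one triple point in $T$, and there are at most two in~$S$.
\end{lemma}
\begin{proof}
Add the closed exterior of the polygon as a fourth disc on the sphere. The junctions are the points that lie in at least three discs. Three discs share at most two points, as otherwise we could draw $K_{3,3}$, so there are finitely many junctions. A boundary arc of a disc that contains no junction lies on exactly one other disc, by connectedness. Every disc has at least two junctions on its boundary, since otherwise two discs would have the same boundary and would cover the sphere.

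We thus have a plane graph with four faces, and it is connected because the faces are discs. A junction lying in $r$ discs meets $r$ edges, so Euler's formula gives $\sum(r-2)=4$. This is the stated count. The ends of a side of $T$ belong to different pieces, so there is a junction between them. Hence $T$ has at least three outer junctions, while $S$ has at least two.
\end{proof}

We call the edges that separate two pieces \emph{cuts}.

\paragraph{Representatives.}
Let $X$ be the disjoint union of the three curves $\partial A_i$. Regard each point $x\in\partial A_i$ as a \emph{link} joining the \emph{node} $x\in G_T$ to the node $g_ix\in G_S$. This defines a bipartite multigraph, in which each node has the degree defined above. Let $\Gamma$ be the union of the components that contain a corner or a junction. From now on, ``component'' refers to $\Gamma$ unless we say otherwise.

There are finitely many components, and at most three nodes of degree~$3$. So each component is a finite graph, possibly with finitely many infinite rays attached. If it has $t$ triple points, $\ell$ leaves, $f$ rays and $\beta$ independent cycles, then
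\begin{equation}\label{eq:euler}
t=\ell+f+2\beta-2.
\end{equation}
The outer nodes of $\Gamma$ are its leaves and its outer junctions. Those that are not corners are \emph{side points}. The corners and the side points divide $\partial T$ and $\partial S$ into finitely many open \emph{intervals}.

\paragraph{Bands.}
An interval $I$ lies on a single piece. Carry it with that piece to the other polygon. The resulting segment avoids $\Gamma$, so it lies in a cut or in an interval. If it lies in a cut, carry it back with the piece on the other side of the cut, and continue. The next lemma is the usual first-return argument for interval exchanges.

\begin{lemma}
The process stops, and it carries $I$ onto an interval $I'\ne I$.
\end{lemma}
\begin{proof}
If it never stops, each point of $I$ is the only leaf of an infinite path. The arcs of $X$ that we visit are then pairwise disjoint. They are also congruent, which contradicts the uniform continuity of a parametrization of~$X$. So the process carries $I$ into an interval $I'$, and running it backwards shows that it is onto. If $I'=I$, then the path that starts at the midpoint of $I$ ends at the same leaf, which is absurd.
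\end{proof}

The visited arcs of $X$ form a \emph{band}, and the intervals $I$ and $I'$ are \emph{partners}. The band determines an isometry taking $I$ to $I'$, which \emph{pairs} each end of $I$ with an end of~$I'$. A band is \emph{crossing} if it joins an interval of $T$ to an interval of~$S$. A crossing band passes an even number of cuts, so its isometry puts the two polygons on the same side of~$I'$. The isometry of any other band puts the polygon and its image on opposite sides of~$I'$.

\paragraph{Rings.}
Two interval ends meet at every outer node of $\Gamma$, and each of them is paired with another end. So every outer node has two \emph{neighbors}, and the outer nodes are arranged in cyclic sequences that we call \emph{rings}.

Rings have a second description. A \emph{germ} is a link together with one of the two directions along~$X$. Thicken $\Gamma$ into a ribbon graph as follows. The two edges of the ribbon of a link are its two germs. At each node, join any two germs that run along the same cut. At an outer node, also join the two germs that run along the boundary of the polygon. Call the boundary curves of this thickening \emph{circuits}.

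After a join of the second type, a circuit follows the edge of a band to the next such join. So the circuits that use these joins are closed, and they are the rings. A finite tree thickens to a disc, and an infinite tree has no closed circuit. Therefore:
\begin{itemize}
\item[(R1)] If a component is a finite tree, then its outer nodes form one ring, and all its germs run along bands.
\item[(R2)] An infinite component with an outer node contains a cycle.
\end{itemize}
Let $B\subseteq X$ be the closure of the union of the bands. It is a finite union of arcs, and it meets each $\partial A_i$.

\begin{lemma}\label{lem:parity}
The total number of rays in $\Gamma$ is even.
\end{lemma}
\begin{proof}
The set $Y=X\setminus B$ consists of finitely many open arcs, say~$m$. Let $m_T$ be the number of links in $Y$ that end at a junction of $T$, and define $m_S$ likewise. Deleting these $m_T$ links from $Y$ leaves $m+m_T$ arcs, which are glued in pairs along the cuts of~$T$. So $m+m_T$ is even. The same holds for $m+m_S$, and hence $m_T+m_S$ is even.

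The link at a leaf lies in $B$. At an interior node of degree $2$, either both links lie in $Y$ or neither does. Leave a junction along a link in $Y$, and walk until the next junction. The walk stays in $Y$. It either goes on forever or pairs two of the $m_T+m_S$ possible departures, so an even number of these walks are infinite. Every ray arises from exactly one such walk, because only finitely many links of $\Gamma$ lie in~$B$.
\end{proof}

\section*{Step 2: Making the pieces polygonal near finite components}

The following operation is the simplification of~\cite{BJ}, performed at all nodes of an orbit together.

\begin{lemma}\label{lem:cone}
The pieces can be modified, without changing the isometries or $\Gamma$, so that they are polygonal near every node of every finite component.
\end{lemma}
\begin{proof}
Consider a germ at a link $x$ of a finite component, and represent it by a short arc that starts at~$x$. Let $x_\varepsilon$ be the last point of this arc at distance $\varepsilon$ from~$x$. As $\varepsilon\to0$, the subarc from $x$ to $x_\varepsilon$ shrinks to $x$. So for small $\varepsilon$ it does not depend on the representing arc. Replace this subarc by a line segment. Do this for all of the finitely many germs, with the same small~$\varepsilon$.

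The construction commutes with isometries. Hence it makes the same change on both sides of each cut, in $T$ as well as in $S$, and it does not change $\partial T$ or~$\partial S$. The replaced open arcs are glued only to each other and contain no corners or junctions, so $\Gamma$ is unaffected.

Inside the $\varepsilon$-disc about a node, only distinct radii remain. So the new boundaries are Jordan curves. Each is uniformly close to the old one, and so has the same orientation. When we add the counterclockwise boundaries in $T$, the cuts cancel and $\partial T$ remains. By additivity of winding numbers, the new pieces tile~$T$. The same argument applies to~$S$.
\end{proof}

We assume that this modification has been made. Every link of a finite component now has an \emph{angle} in $(0,2\pi)$, namely the interior angle of its piece at that point.

For a component or a ring, let $v$ be its number of $T$-corners, $\kappa$ its number of $S$-corners, and $n$ its number of side points. Its \emph{size} is
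\[
\size=\frac v3+\frac\kappa2+n,
\]
which is the total angle of $T$ and $S$ at its outer nodes, divided by~$\pi$. For a component, let $w_T$ be its number of outer junctions in $T$ plus its number of triple points in $T$, and define $w_S$ likewise. The component has $v+\kappa+n-\ell$ outer junctions, so \eqref{eq:euler} gives
\begin{equation}\label{eq:weight}
w_T+w_S-\frac{2v}3-\frac\kappa2=\size+f+2\beta-2.
\end{equation}

\begin{corollary}\label{cor:angles}
Every finite component has the following properties.
\begin{enumerate}
\item It satisfies $w_T+2v/3=w_S+\kappa/2$. Moreover $v\in\{0,3\}$, and both $\kappa$ and the size are even integers.
\item If it is a cycle, then $w_T=w_S$.
\item If it is a tree, then at least two of its leaves are corners.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Sum $\pi$ minus the angle over all links. Grouping the links by their nodes in $T$ gives $(w_T+2v/3)\pi$, and grouping them by their nodes in $S$ gives $(w_S+\kappa/2)\pi$. So $2v/3-\kappa/2$ is an integer, which forces $v\in\{0,3\}$ and $\kappa$ to be even. The left side of \eqref{eq:weight} now equals $2w_T-\kappa$, so the size is even.

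(ii) Passing an interior node of degree $2$ changes an angle $\theta$ into $2\pi-\theta$. All junctions on the cycle are outer, so their angles are less than~$\pi$. Hence the junctions lie alternately in $T$ and in~$S$.

(iii) Start at a leaf that is a side point, and walk to the first junction or leaf. All angles on the way equal~$\pi$. The walk cannot end at a leaf, since then the component would contain no corner or junction. It cannot end at an outer junction either. So it ends at an interior triple point, and such a point has at most one angle equal to~$\pi$. Hence at most $t$ of the $t+2$ leaves are side points.
\end{proof}

\section*{Step 3: Bounding the number of cycles}

\begin{lemma}
The three $T$-corners lie in one finite component $M$.
\end{lemma}
\begin{proof}
Otherwise they all lie in infinite components, by Corollary~\ref{cor:angles}(i). By (R2) and \eqref{eq:euler}, each of these components has $t\ge\ell+1$. The $T$-corners are leaves, so there would be at least four triple points.
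\end{proof}

We record another consequence of \eqref{eq:euler}:
\begin{equation}\label{eq:Mcycle}
\text{if $M$ contains a cycle, then it has three triple points and exactly three leaves.}
\end{equation}

\paragraph{Locating a mixed point.}
Call a side point \emph{mixed} if exactly one of its two intervals belongs to a crossing band. One neighbor of a mixed point lies on $T$, the other lies on $S$, and neither is the point itself. So a ring or a component that contains a mixed point satisfies
\begin{equation}\label{eq:mixed}
\size\ge 5/2\ \text{ if }v\in\{0,3\},\qquad \size\ge3\ \text{ if in addition $\kappa$ is even.}
\end{equation}

\begin{lemma}\label{lem:mixed}
There is a crossing band, and there is a mixed point.
\end{lemma}
\begin{proof}
Suppose that no band is crossing. By (R1), every component that is a finite tree has all its outer nodes on one polygon.

We claim that every component other than $M$ that contains an $S$-corner has a triple point. If not, it is a finite path or a cycle by (R2), and $w_T>w_S$ by Corollary~\ref{cor:angles}(i). It is not a cycle by Corollary~\ref{cor:angles}(ii). It is not a path because it has outer nodes on both polygons.

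If $M$ is a tree, then it has no outer node on $S$, and yet $w_S\ge2$. Otherwise \eqref{eq:Mcycle} applies. In both cases $M$ contains two triple points of $S$ and has no leaf on~$S$. So $S$ has only two outer junctions, and at least two $S$-corners are leaves. By the claim, they lie in a component $C\ne M$ that contains the triple point of~$T$. Then $M$ is a tree by \eqref{eq:Mcycle}, and so $C$ contains all four $S$-corners. Since $C$ has $t=1$ and $\ell\ge2$, it is a finite tree by \eqref{eq:euler} and (R2). But it has $w_T\ge2$, so it contains an outer junction of~$T$. This contradiction shows that a crossing band exists.

If no point is mixed, then the intervals of the crossing bands make up whole sides of $T$ and whole sides of~$S$. The two total lengths are equal and positive, which contradicts the irrationality of~$\sigma$.
\end{proof}

\begin{proposition}\label{prop:finite}
The graph $\Gamma$ is finite, and every component has an outer node. There is at most one cycle in $\Gamma$. If there is one, then one component has size $4$ and all the others have size~$2$.
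\end{proposition}
\begin{proof}
Call the common value of the two sides of \eqref{eq:weight} the \emph{excess} $\ex(C)$ of a component~$C$. By Lemma~\ref{lem:junctions},
\begin{equation}\label{eq:total}
\sum_C\ex(C)=4+4-2-2=4.
\end{equation}
There are three kinds of components.
\begin{itemize}
\item[(a)] Finite, with an outer node. The excess is even, and $\ex\ge\size-2\ge0$.
\item[(b)] Infinite, with an outer node. By (R2), $\ex\ge\size+f>1$.
\item[(c)] Without outer nodes. Here $\ex=t\ge1$.
\end{itemize}
Let $W$ be a component with a mixed point.

Suppose that $W$ is infinite. Then it has no $T$-corners, so $\ex(W)\ge5/2+f$ by \eqref{eq:mixed}. Now \eqref{eq:total} forces $f=1$ and leaves no room for another infinite component. This contradicts Lemma~\ref{lem:parity}. So $W$ is finite. Its size is even and at least $3$, and hence $\ex(W)\ge2$. In the same way, a component of kind (b) would now have $f=1$ and be the only infinite component. So there is none.

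Suppose that components of kind (c) exist. Their total excess is positive and even, so it is $2$, and all components of kind (a) are trees. Each endpoint of an arc of a band is a link of such a tree, so by (R1) both of its germs run along bands. Hence $B$ is open as well as closed, and $B=X$. Then every link is connected to an outer node, a contradiction.

Thus all components are of kind (a). Equation \eqref{eq:total} reads $\sum_C(\size-2+2\beta)=4$, and $W$ has size at least~$4$. The remaining assertions follow.
\end{proof}

\section*{Step 4: An invariant of the inscribed polygons}

Since $\Gamma$ is finite, we may join its consecutive links on $\partial A_i$ by chords. We obtain a closed polygon $P_i$, which may intersect itself. We traverse it in the counterclockwise order of $\partial A_i$, and we traverse $g_iP_i$ in the counterclockwise order of~$\partial(g_iA_i)$. In both $T$ and $S$, every chord that comes from a cut is traversed once in each direction. The other chords are the intervals.

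Let $R_i$ be the linear part of~$g_i$. Call a direction \emph{rational} if it makes an angle in $\Q\pi$ with the horizontal. Place $T$ and $S$ so that their sides have rational directions. Let $K$ be the field generated by the numbers $\cos q\pi$ with $q\in\Q$.

\begin{lemma}\label{lem:dehn}
For every such placement, some $R_i$ has an entry outside $K$.
\end{lemma}
\begin{proof}
The field $K$ is abelian over $\Q$, and $\Q(\sigma)$ is not normal over~$\Q$. So $\sigma\notin K$, and there is a $K$-linear map $\lambda\colon\R\to K$ with $\lambda(1)=1$ and $\lambda(\sigma)=0$. Apply $\lambda$ to points coordinatewise. To a closed polygon $x_1x_2\cdots x_r$ assign the signed area
\[
\frac12\sum_j\det(\lambda x_j,\lambda x_{j+1}).
\]
If $R_i$ has its entries in $K$, then $\lambda(g_ix)=R_i\lambda(x)+\lambda(g_i0)$, so $P_i$ and $g_iP_i$ get the same value. If this holds for all $i$, then summing over $i$ shows that $\partial T$ and $\partial S$, subdivided at their side points, get the same value.

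A side has a unit direction vector $u\in K^2$, and $\lambda(x+su)=\lambda(x)+\lambda(s)u$. So the points of a side stay collinear, and the side points can be ignored. Thus $\partial T$ gets the area of an equilateral triangle of side $\lambda(2)=2$, while $\partial S$ gets the area of a square of side $\lambda(\sigma)=0$. This is a contradiction.
\end{proof}

For a closed walk $\gamma$, let $n_i(\gamma)$ be the number of times it follows a link of $\partial A_i$ from $T$ to $S$, minus the number of times it follows one from $S$ to~$T$.

\begin{lemma}\label{lem:balanced}
The graph $\Gamma$ has exactly one cycle $Z$, and $n_i(Z)=0$ for all $i$.
\end{lemma}
\begin{proof}
For a link $x\in\partial A_i$ of $\Gamma$, let $\tau(x)\in\R/\Q\pi$ be the angle through which $P_i$ turns at~$x$. The polygon $g_iP_i$ turns through the same angle at $g_ix$, even if $g_i$ reverses orientation. The values of $\tau$ on each $P_i$ sum to zero. So do its values at each node, since the chords of cuts cancel and the intervals have rational directions. Hence $\tau$ vanishes on every link that is not on a cycle. If there is a cycle $Z$, then $\tau$ alternates between two values $\pm\varphi$ along it, and $n_i(Z)\varphi=0$ for all~$i$.

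The group $\R/\Q\pi$ is torsion-free. So if the lemma fails, then $\tau=0$ everywhere, by Proposition~\ref{prop:finite}. Starting from the intervals and passing from piece to piece, we see that all chords have rational directions, both in $T$ and in~$S$. Then every $R_i$ has its entries in $K$, contrary to Lemma~\ref{lem:dehn}.
\end{proof}

\paragraph{Holonomy.}
Take the two spheres from the proof of Lemma~\ref{lem:junctions}. Remove the interiors of the pieces, and join $\partial A_i$ to $\partial(g_iA_i)$ by the tube $\partial A_i\times[0,1]$. The result is a closed connected surface~$\Sigma$. It contains $\Gamma$, with the link $x$ drawn as $\{x\}\times[0,1]$, and the thickening of $\Gamma$ is a regular neighborhood. The numbers $n_i$ extend to loops in $\Sigma$ by counting passages through the tubes.

The \emph{holonomy} of a path is the product of the maps $R_i^{\pm1}$ over the tubes that it passes. The holonomy of a band is the linear part of its isometry. A loop is two-sided if and only if its holonomy is a rotation. The holonomies of the loops based in $G_T$ form the group $G$ generated by $R_1^{-1}R_2$ and $R_1^{-1}R_3$.

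To find the holonomy of a ring, use the isometries of its bands to lay the angles of $T$ and $S$ at its nodes one after another around a point. The sense of rotation reverses exactly at the crossing bands. So the holonomy is a rotation through the total angle on $T$ minus the total angle on $S$. Modulo $2\pi$ and up to sign, this angle is
\begin{equation}\label{eq:hol}
(\size-\kappa)\pi=\Bigl(\frac v3-\frac\kappa2+n\Bigr)\pi .
\end{equation}

\begin{lemma}\label{lem:holonomy}
The component of $Z$ has two circuits, and both are rings. The holonomy of $Z$ is a nontrivial rotation of finite order, and it lies in the commutator subgroup of~$G$.
\end{lemma}
\begin{proof}
The holonomy lies in the commutator subgroup by Lemma~\ref{lem:balanced}. In particular it is a rotation. So the component thickens to an annulus, and both of its circuits are homotopic to~$Z$.

At least one of these circuits is a ring, as is the circuit of every other component. Suppose that the remaining circuit is not. It then borders a part of $\Sigma\setminus\Gamma$ that is a closed chain of strips $J\times[0,1]$, where the $J$ are arcs of~$X$. No ring borders this part, so it has only one boundary curve and is a M\"obius strip. Its core $\gamma$ is one-sided. Hence $\gamma$ makes an odd number of passages through the tubes with $\det R_i=-1$, and so $n_i(\gamma)\ne0$ for some~$i$. But then $n_i(Z)=\pm2n_i(\gamma)\ne0$, a contradiction.

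By \eqref{eq:hol}, the holonomy of $Z$ has finite order. Suppose that it is trivial. Then both rings have $v\in\{0,3\}$, even $\kappa$ and even size. By Proposition~\ref{prop:finite}, every ring of $\Gamma$ then has size~$2$. This contradicts Lemma~\ref{lem:mixed} and~\eqref{eq:mixed}.
\end{proof}

If no piece is turned over, then $G$ is abelian, and Lemma~\ref{lem:holonomy} is already a contradiction.

\section*{Step 5: Pieces that are turned over}

Number the pieces so that $\rho=R_1^{-1}R_2$ is a rotation. Since $G$ is not abelian, its other generator is a reflection. So the rotations in $G$ are the powers of $\rho$, and the commutator subgroup is generated by~$\rho^2$. By Lemma~\ref{lem:holonomy}, the rotation $\rho$ has finite order.

Make a side of $T$ horizontal, and place $S$ so that one chosen crossing band has trivial holonomy. Then the directions of all seven sides are multiples of $\pi/6$, and all $R_i$ lie in~$G$. Orient $\partial T$ counterclockwise and $\partial S$ clockwise.

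\begin{lemma}\label{lem:structure}
The bands and the rings have the following properties.
\begin{enumerate}
\item Every band pairs the initial end of each of its intervals with the final end of the other.
\item Every ring has even $\kappa$. The three $T$-corners lie in one ring, which we call the \emph{main ring}.
\item Every ring has size at most $4$, and all mixed points lie in the same ring.
\item No band joins two whole sides of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The holonomy of a band takes the direction of a side to the direction of a side, so it has its entries in~$K$. If it were a reflection, then it would generate $G$ together with $\rho$, contrary to Lemma~\ref{lem:dehn}. So it is a rotation through a multiple of~$\pi/6$. A crossing band puts the polygons on the same side of an interval, and any other band puts them on opposite sides. This gives~(i).

(ii) Let $\Lambda$ be the group generated by the holonomies of the bands. All circuits are rings, so $\Sigma\setminus\Gamma$ consists of the two exteriors joined by the strips of the bands. It is connected, and its loops have holonomy group~$\Lambda$. We recover $\Sigma$ by attaching discs and one annulus. Hence $G$ is generated by $\Lambda$ and one more element, which must be a reflection. So $\Lambda$ is the group of all rotations in $G$, and
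\begin{equation}\label{eq:square}
\text{the holonomy of $Z$ is the square of an element of $\Lambda$.}
\end{equation}
In particular it is a rotation through a multiple of~$\pi/3$. By \eqref{eq:hol}, both rings beside $Z$ have even~$\kappa$. The other rings have even $\kappa$ by (R1) and Corollary~\ref{cor:angles}(i).

Suppose that the $T$-corners do not lie in one ring. Then $M$ contains $Z$, and \eqref{eq:Mcycle} applies. So $T$ has three outer junctions, $S$ has two, and all other components are paths. By Corollary~\ref{cor:angles}(iii), each path joins two $S$-corners. All its angles are $\pi/2$ or $3\pi/2$, so it contains no further corner, and it has $w_T=w_S+1$. It follows that all side points are junctions, and that each side of $T$ has exactly one. An even number of $S$-corners are leaves, so the two outer junctions of $S$ are both corners or both side points.

If they are corners, then the only path has $w_S=0$. Its ring consists of two $S$-corners and a side point $y$ on~$T$. The partners of both intervals at $y$ are whole sides of $S$, which gives $2=2\sigma$.

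If they are side points, then there are two paths, and $M$ has no $S$-corners. One of the paths has size $2$, so its ring again consists of two $S$-corners and a point $y$ on~$T$. The two intervals at $y$ end at $T$-corners. So their partners run from $S$-corners to side points that belong to~$M$. These side points are distinct, because $2\ne\sigma$. Hence both side points of $S$ lie in $M$, and the second path has the same form as the first. We obtain four intervals of total length $4$ within two sides of~$S$, which is impossible.

(iii) By Proposition~\ref{prop:finite}, no ring has size above $4$, and at most one has size above~$2$. Now use (ii) and~\eqref{eq:mixed}.

(iv) If the two sides are adjacent, then by (i) their common corner is a ring by itself, contrary to~(ii). Suppose that they are opposite. The chosen crossing band ends on one of the other two sides, so those two are parallel to a side of~$T$. Hence every band joins two sides whose directions differ by a multiple of $\pi/3$, and $\Lambda$ contains no quarter-turn. But the holonomy of $Z$ is a half-turn, by (ii), \eqref{eq:hol} and Lemma~\ref{lem:holonomy}. This contradicts~\eqref{eq:square}.
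\end{proof}

We shall use two consequences of parts (i) and~(ii).
\begin{itemize}
\item[(O1)] The two intervals at a side point are partners if and only if the point is a ring by itself. We call such a point a \emph{fold}.
\item[(O2)] Let $a_1,a_2,a_3$ be the sides of $T$, in any order. If the two ends of $a_3$ are paired with each other, then no end of $a_1$ is paired with an end of~$a_2$.
\end{itemize}
In (O2), the second pair would consist of the two ends at the common corner of $a_1$ and $a_2$, or of their two other ends. Either way there would be a ring with only one or two $T$-corners.

Let $N$ be the number of side points, and let $c$ be the number of components. Adding up the sizes gives $N+3=2c+2$. At most three components contain corners, by Corollary~\ref{cor:angles}(i), and each of the $c-1$ trees contains corners. So $c\le4$ and $N\in\{3,5,7\}$. There are $c+1=(N+3)/2$ rings and $(N+7)/2$ bands.

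\paragraph{At most five side points.}
Suppose that $N\le5$. Let $H$ be the multigraph whose vertices are the seven sides and whose edges are the bands. It has at most six edges, so one of its connected components is a tree.

A leaf of $H$ is a side without side points, and so it is a side of~$S$. By Lemma~\ref{lem:structure}(iv), it is joined to a side of~$T$. No side of $T$ is joined to two leaves, because $2\sigma>2$. The two color classes of the tree have the same total length. As $\sigma$ is irrational, the tree contains an even number of sides of each polygon. Hence it is a path
\[
b_1,\ a_1,\ a_2,\ b_2\qquad\text{or}\qquad b_1,\ a_1,\ b_3,\ b_4,\ a_2,\ b_2,
\]
where the $a_i$ are sides of $T$ and the $b_i$ are sides of~$S$. The second path carries four side points. In the case of the first path, the remaining sides $b_3,b_4$ of $S$ are not both leaves, since both would be joined to the third side $a_3$ of~$T$. In either case $N>3$. So $N=5$, and there are four rings.

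The band between $b_1$ and $a_1$ pairs an $S$-corner with a $T$-corner. So the main ring has $\kappa\ge2$, at most two rings contain corners, and \emph{at least two rings have no corners}. A ring without corners traces a closed walk in $H$ that never backtracks, so it avoids the path. This rules out the second path, which leaves only one side point unused.

So we have the first path. Its side points $p_1\in a_1$ and $p_2\in a_2$ are mixed. The other three side points contain two rings without corners, so at least one of them is a fold. The side $a_3$ has one or two of these three points.

\smallskip
\textbf{Suppose that $a_3$ has two side points.} Then $b_3$ or $b_4$ is a leaf joined to~$a_3$. So some side point $p_3\in a_3$ is a neighbor of an $S$-corner, and the two remaining side points are folds. The band of the fold on $a_3$ pairs $p_3$ with a $T$-corner. Hence $p_3$ is mixed and lies in the main ring. By Lemma~\ref{lem:structure}(iii), so do $p_1$ and~$p_2$. The main ring then has size at least~$5$, a contradiction.

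\smallskip
\textbf{Suppose that $a_3$ has one side point, which is a fold.} By (O2), the band between $a_1$ and $a_2$ pairs both $p_1$ and $p_2$ with $T$-corners. So the main ring contains $p_1$, $p_2$ and all ends of $b_1$ and~$b_2$. It has $\kappa\ge3$, hence $\kappa=4$, and again its size is at least~$5$.

\smallskip
\textbf{Suppose that $a_3$ has one side point $p_3$, which is not a fold.} Since $2>\sigma$, one interval of $a_3$ has its partner on $b_3$ and the other on~$b_4$. Say that a fold lies on~$b_3$. Then $b_3$ has at least three intervals. So it has two side points, and $b_4$ has none. Hence $p_3$ is a neighbor of an $S$-corner, and both side points of $b_3$ are folds. The interval between them then has two partners, which is impossible.

\paragraph{Seven side points.}
Suppose that $N=7$. Then there are three trees, and all contain corners. So the main ring has no $S$-corners, and two other rings have two $S$-corners each. The main ring is the ring of a tree, so it has one or three side points.

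There are seven corners and seven side points. Hence the number of band ends that pair two corners equals the number that pair two side points. Two paired corners belong to the same polygon. The two intervals of their band have equal length, and they are not whole sides, by Lemmas~\ref{lem:junctions} and~\ref{lem:structure}(iv). So the other end of that band pairs two side points. By the equality of the two counts, every pair of side points arises in this way. We draw three conclusions.

First, side points that are neighbors lie on the same polygon.

Second, consider an interval both of whose ends are side points, and call it a \emph{middle} interval. Its band does not pair two corners, so it does not pair two side points either. Hence its partner is a whole side of~$S$. So a middle interval has length $\sigma$, lies on $T$, and has both of its ends in rings with $S$-corners. A side has at most one middle interval. Thus the two \emph{end intervals} of a side of $T$ have total length $2$ or $2-\sigma$. Also, each side point of the main ring is the only side point on its side.

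Third, the main ring cannot have exactly one side point on~$T$. Indeed, both neighbors of such a point $x$ would be $T$-corners. An interval from $x$ to a $T$-corner would then have a partner running from a $T$-corner to a side point of the main ring, that is, to~$x$. By (O1), $x$ would be a fold.

\smallskip
\textbf{Suppose that the main ring has one side point.} This point lies on $S$. The partners of its two intervals are end intervals $J_1,J_2$ of $T$, with total length~$\sigma$. They do not lie on the same side, since $\sigma\notin\{2,2-\sigma\}$. Say $J_1\subset a_1$ and $J_2\subset a_2$. The other four end intervals of $T$ are joined by two bands, each of which pairs two $T$-corners. By (O2), these bands join $a_3$ to $a_1$ and to~$a_2$. Let $r_i$ be the total length of the end intervals of~$a_i$. Then
\[
\sigma=r_1+r_2-r_3\in2+\Z\sigma,
\]
which contradicts the irrationality of~$\sigma$.

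\smallskip
\textbf{Suppose that the main ring has three side points.} Each of the two rings with $S$-corners then has a single side point. Call these points $y_1$ and~$y_2$. In a crossing band, the interval on $T$ has a side point at one end at least. By the first conclusion, this point is paired with an $S$-corner, so it is $y_1$ or~$y_2$. Conversely, if $y_j$ lies on $T$, then both of its intervals belong to crossing bands, and its side has no side points other than $y_1$ and~$y_2$. So the intervals of the crossing bands make up one or two whole sides of~$T$.

The ends of these sides are paired with points of the main ring on~$S$. By the first conclusion, every maximal run of points on $S$ in the main ring has a $T$-corner on either side. So the number of these runs equals the number of these sides.

If there are two such sides, then each has a single side point. Their four intervals have total length $4$, and their partners lie within three sides of~$S$. This is impossible, because $3\sigma<4$.

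If there is one such side, then there is one run, and by the third conclusion it has one or three points. Each of these points divides a side of $S$ into two intervals, and consecutive points are joined by a band. So the first and the last interval of the run have total length $\sigma$ or $\sigma-\sigma+\sigma=\sigma$. Their partners are the end intervals of a side of $T$, with total length $2$ or $2-\sigma$. This last contradiction proves Theorem~\ref{thm:main}.\qed

\section*{Epilogue: other pieces and more pieces}

The definition of a piece in~\cite{Bosboom} allows Jordan regions with holes. Theorem~\ref{thm:main} covers these too. Each of three pieces must contain a corner of $T$, so no piece can lie in a hole of another, and therefore there are no holes. Our proof says nothing about disconnected pieces, for which the count in Lemma~\ref{lem:junctions} fails.

Lemma~\ref{lem:cone} holds for any two polygons and any number of pieces. The finiteness of $\Gamma$ is special to our situation. With $k$ pieces, the count in Lemma~\ref{lem:junctions} becomes $2k-2$ and the total excess becomes $4k-8$. Already for $k=4$ our argument no longer excludes infinite components. We do not know whether every four-piece dissection of the triangle into the square can be made polygonal without changing its isometries.

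\end{document}
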